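# The range of the complex Monge–Ampère operator: a short proof by discretization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guedj and Zeriahi proved that a probability measure on a compact Kähler manifold is the Monge–Ampère measure of a potential of full mass if and only if it does not charge pluripolar sets. We give a short proof from the Bedford–Taylor theory of bounded functions. We cut the measure into finitely many small compact pieces, use Brouwer's theorem to find an envelope with the right mass on each piece, and pass to the limit. The proof uses neither Yau's theorem nor an energy functional.

## 1. Introduction

Let $X$ be a compact connected Kähler manifold of dimension $n$. Let $\omega$ be a Kähler form, or more generally a smooth closed semipositive $(1,1)$-form, normalized by $\int_X\omega^n=1$. Write $\omega_u=\omega+dd^cu$.

For a bounded $\omega$-psh function $u$, let $\mathrm{MA}(u)=\omega_u^n$ be its Bedford–Taylor measure. For any $u\in \mathrm{PSH}(X,\omega)$, put
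$$
\mathrm{MA}(u)=\lim_{k\to\infty}\mathbf 1_{\{u>-k\}}\,\mathrm{MA}(\max(u,-k)). \tag{1}
$$
The limit is increasing, by (B3) below, and has mass at most $1$. By definition, $u\in\mathcal E(X,\omega)$ when this mass equals $1$.

**Theorem A** (Guedj–Zeriahi [GZ07]). *Let $\mu$ be a Borel probability measure on $X$. There is $u\in\mathcal E(X,\omega)$ with $\mathrm{MA}(u)=\mu$ if and only if $\mu$ does not charge pluripolar sets.*

### Previous proofs

1. **Regularization.** The proof in [GZ07] follows Cegrell's local work [Ce98]. It uses Yau's theorem, with energy and capacity estimates, to treat measures dominated by capacity. It reaches general measures through Rainwater's generalized Radon–Nikodym theorem and weighted energies. The theorem was extended to big classes in [BEGZ10].

2. **The variational method.** Berman, Boucksom, Guedj and Zeriahi [BBGZ13] removed the dependence on Yau's theorem; see [DDL23] for a recent account. This is the simplest earlier route I know. One develops the finite energy class $\mathcal E^1$ and maximizes a functional on it. The Euler–Lagrange equation comes from the Berman–Boucksom theorem on differentiating the energy of an envelope [BB10]. A further approximation then handles measures of infinite energy.

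3. **Envelopes of supersolutions.** The method of [GLZ19] was used in [DDL21] and [LN19] for prescribed singularities and for Hessian equations. There the supersolutions are bounded from below using a relative $L^\infty$ estimate or the complete metric on $\mathcal E^1$. The recent preprint [PSWZ26] gives a Perron-envelope construction for the Hessian analogue in big classes, within the theory of non-polar products of unbounded potentials.

### What is new

The theorem is known; the contribution is the proof. It has two steps.

* In §3 we prescribe the Monge–Ampère masses of finitely many disjoint non-pluripolar compact sets. This is a finite-dimensional problem.
* In §4 we let the sets shrink and show that any $L^1$ limit solves the equation. The reason is that, on each set, the approximate solution puts all its mass where it is largest, up to a pluripolar set.

All non-pluripolar measures are treated at once. The proof needs no a priori estimate, energy class, capacity estimate or decomposition theorem for measures. It does not start from a previously solved inhomogeneous equation. Apart from definition (1), the operator $\mathrm{MA}$ is applied only to bounded functions.

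The plan is modelled on the polyhedral approximation of Minkowski and Alexandrov for the real equation [Al05]. Points are pluripolar, so small compact sets take their place. To my knowledge this proof has not appeared before. Lemmas 1–3 are standard, and versions of them also underlie the variational proof. I prove them so that the whole argument is visible.

Section 5 is a complement. It shows that the same construction gives the range of $\mathrm{MA}$ on the classes $\mathcal E^p$, which is Theorem C of [GZ07]. Uniqueness ([GZ07, Theorem B], [Di09]) is a separate question and is not treated here.

## 2. Background

"Quasi-everywhere" (q.e.) means outside a pluripolar set. We use the following textbook facts; see [BT82], [BT87], [GZ05], or the book [GZ17].

**(B1) Compactness and negligible sets.** The set $\{u\in \mathrm{PSH}(X,\omega):\sup_Xu=0\}$ is compact in $L^1(X)$. If $\omega$-psh functions $u_j$ tend to an $\omega$-psh function $u$ in $L^1(X)$, then $\limsup_j u_j=u$ q.e. If a family of $\omega$-psh functions is uniformly bounded above, the upper semicontinuous regularization of its supremum is $\omega$-psh and equals the supremum q.e.

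**(B2) Products.** Wedge products of Kähler forms and currents $\omega_u$, with $u$ bounded and $\omega$-psh, are closed positive currents, and integration by parts is valid for them. In top degree they do not charge pluripolar sets. In particular $\mathrm{MA}(u)$ is a probability measure. If bounded $\omega$-psh functions $u_j$ increase almost everywhere to a bounded $\omega$-psh function $u$, then $\mathrm{MA}(u_j)\to \mathrm{MA}(u)$ weakly.

**(B3) Locality.** If $u,v$ are bounded and $\omega$-psh, then $\mathrm{MA}(\max(u,v))=\mathrm{MA}(u)$ on $\{u>v\}$.

**(B4) Balayage.** Let $B$ be a small coordinate ball and $v$ a bounded $\omega$-psh function. There is a bounded $\omega$-psh function $v^B\ge v$, equal to $v$ outside $B$, with $\mathrm{MA}(v^B)=0$ on $B$. The map $v\mapsto v^B$ preserves order.

The first lemma is a special case of continuity under convergence in capacity [Xi96].

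**Lemma 1.** *Let $w_j\ge v$ be uniformly bounded $\omega$-psh functions with $w_j\to v$ q.e. Then $\mathrm{MA}(w_j)\to \mathrm{MA}(v)$ weakly.*

*Proof.* Given a smooth function $f$, choose a Kähler form $\beta$ with $-\beta\le dd^cf\le\beta$. Put $h=w_j-v\ge0$. Integration by parts gives
$$
\Big|\int f\,\big(\mathrm{MA}(w_j)-\mathrm{MA}(v)\big)\Big|
\le\sum_{a=0}^{n-1}\int h\,\beta\wedge\omega_{w_j}^a\wedge\omega_v^{n-1-a}
\le n\int h\,\beta\wedge\omega_v^{n-1}.
$$
For the second inequality, replace the factors $\omega_{w_j}$ by $\omega_v$ one at a time, using $\int h\,dd^ch\wedge T=-\int dh\wedge d^ch\wedge T\le0$, where $T$ is the product of the other factors. The last integral tends to $0$ by (B2) and dominated convergence. ∎

Adding constants, we see that $\mathrm{MA}$ is also continuous under uniform convergence.

The second lemma goes back to [Ce98].

**Lemma 2.** *Let $\mu$ be a probability measure that does not charge pluripolar sets. If $u_j,u\le0$ are $\omega$-psh and $u_j\to u$ in $L^1(X)$, then $u_j\to u$ in $\mu$-measure.*

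*Proof.* Since $u$ is finite $\mu$-a.e., it suffices to treat $\max(u_j,-k)$ for each $k$. So assume the functions are uniformly bounded. By (B1), $\int(u_j-u)^+d\mu\to0$. Convergence in $L^1(\mu)$ will follow if $\int u_j\,d\mu\to\int u\,d\mu$.

Suppose $\int u_j\,d\mu\to c$ along a subsequence. By the Banach–Saks theorem, the arithmetic means of a further subsequence converge in $L^2(\mu)$ to some $g$. A subsequence of these means converges to $g$ $\mu$-a.e. The means are $\omega$-psh and tend to $u$ in $L^1(X)$, so $g=u$ $\mu$-a.e. by (B1). Hence $c=\int u\,d\mu$. ∎

## 3. The finite problem

Fix pairwise disjoint non-pluripolar compact sets $K_1,\dots,K_N$. For $t\in\mathbb R^N$, put
$$
\mathcal F_t=\{v\in \mathrm{PSH}(X,\omega): v\le t_i\text{ on }K_i\text{ for all }i\},
\qquad P_t=\big(\sup\mathcal F_t\big)^*.
$$
This is a weighted extremal function, and it has the usual properties (compare [BB10]).

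**Lemma 3.**

(a) *There is a constant $C$, independent of $t$, with $\min_it_i\le P_t\le\min_it_i+C$. Moreover $|P_t-P_s|\le\max_i|t_i-s_i|$.*

(b) *$P_t$ is $\omega$-psh, and $P_t\le t_i$ q.e. on $K_i$.*

(c) *$\mathrm{MA}(P_t)$ is carried by $\bigcup_i\big(K_i\cap\{P_t=t_i\}\big)$.*

*Proof.* (a) The constant $\min_it_i$ belongs to $\mathcal F_t$. For the upper bound it suffices to find $C$ with $\sup_Xv\le\sup_{K_i}v+C$ for all $i$ and all $\omega$-psh $v$. If there were none, then for some $i$ we could find $v_l$ with $\sup_Xv_l=0$ and $v_l\le-2^l$ on $K_i$. By (B1), $\sum_{l\ge1}2^{-l}v_l$ would be integrable, hence $\omega$-psh. It equals $-\infty$ on $K_i$, a contradiction. The last assertion holds because $P_t$ increases with $t$ and $P_{t+(c,\dots,c)}=P_t+c$.

(b) This follows from (B1).

(c) Let $x\notin\bigcup_i(K_i\cap\{P_t\ge t_i\})$, and let $\rho$ be a smooth potential of $\omega$ near $x$. By upper semicontinuity, a small enough ball $B$ centred at $x$ either meets no $K_i$, or meets exactly one $K_i$ and satisfies
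$$
\sup_{\overline B}P_t+\operatorname{osc}_{\overline B}\rho\le t_i .
$$
Let $v\in\mathcal F_t$ be bounded. The maximum principle for $v^B+\rho$ gives $v^B\le\sup_{\partial B}v+\operatorname{osc}_{\overline B}\rho$ on $B$. So in both cases $v^B\in\mathcal F_t$.

The family $\mathcal F_t$ is stable under maxima and contains a constant. By Choquet's lemma, some sequence of bounded $v_l\in\mathcal F_t$ increases to $P_t$ almost everywhere. Then so does $v_l^B$, and (B2) gives $\mathrm{MA}(P_t)=0$ on $B$. Thus $\mathrm{MA}(P_t)$ is carried by $\bigcup_i(K_i\cap\{P_t\ge t_i\})$. Since it does not charge pluripolar sets, (b) finishes the proof. ∎

**Proposition 4.** *If $m_1,\dots,m_N>0$ and $\sum m_i=1$, there is $t\in\mathbb R^N$ with $\mathrm{MA}(P_t)(K_i)=m_i$ for all $i$.*

*Proof.* Put $M_i(t)=\mathrm{MA}(P_t)(K_i)$. By Lemma 3(c), $\sum_iM_i(t)=1$. Also $M_i(t)=\int f_i\,\mathrm{MA}(P_t)$ for any continuous $f_i$ equal to $1$ on $K_i$ and $0$ on the other sets. So $M_i$ is continuous, by Lemmas 3(a) and 1.

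Fix $R>C$, and let $\pi:\mathbb R\to[0,R]$ be the nearest-point projection. By Brouwer's theorem, the map
$$
t\longmapsto\big(\pi(t_i+M_i(t)-m_i)\big)_{1\le i\le N}
$$
has a fixed point $t\in[0,R]^N$.

Suppose $M(t)\ne m$. The two vectors have the same sum, so $M_i(t)>m_i$ and $M_l(t)<m_l$ for some $i,l$. The fixed point equation forces $t_i=R$ and $t_l=0$. By Lemma 3(a), $P_t\le C<t_i$ everywhere. Lemma 3(c) then gives $M_i(t)=0$, a contradiction. ∎

## 4. Proof of Theorem A

The condition is necessary: by (B2), the measure (1) is an increasing limit of measures that vanish on pluripolar sets.

Conversely, assume that $\mu$ does not charge pluripolar sets. Fix a Riemannian distance $d$ on $X$.

### The construction

For each $j\ge1$, partition $X$ into finitely many Borel sets of diameter at most $1/j$. Approximate each from inside by a compact set, and discard those of measure zero. This gives a finite family $\mathcal K_j$ of disjoint compact sets, each of diameter at most $1/j$ and of positive measure, such that
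$$
c_j:=\sum_{K\in\mathcal K_j}\mu(K)>1-1/j .
$$
These sets are non-pluripolar because $\mu$ charges them.

Apply Proposition 4 with the masses $\mu(K)/c_j$, and add a constant to the resulting envelope. We obtain a bounded $\omega$-psh function $u_j$ with $\sup_Xu_j=0$, and numbers $t_K$ (depending also on $j$), such that for every $K\in\mathcal K_j$,
$$
u_j\le t_K\quad\mu\text{-a.e. on }K,
\qquad
\mathrm{MA}(u_j)\big(K\cap\{u_j=t_K\}\big)=\frac{\mu(K)}{c_j}\ge\mu(K). \tag{2}
$$
By (B1), after passing to a subsequence, $u_j\to u\in \mathrm{PSH}(X,\omega)$ in $L^1(X)$. By Lemma 2, $u_j\to u$ in $\mu$-measure.

### The limit solves the equation

Fix $k>0$ and put $v=\max(u,-k)$ and $U=\{u>-k\}$. We claim that
$$
\mathrm{MA}(v)\ge\mathbf 1_U\,\mu. \tag{3}
$$

The functions $\bar v_j(y)=\max\{v(x):d(x,y)\le1/j\}$ are upper semicontinuous. They decrease to $v$, because $v$ is upper semicontinuous. Since $v=u$ on $U$, we have $\bar v_j-u_j\to0$ in $\mu$-measure on $U$. So there are positive numbers $\varepsilon_j\to0$ such that
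$$
G_j=U\cap\{\bar v_j<u_j+\varepsilon_j\}\qquad\text{satisfies}\qquad\mu(U\setminus G_j)\to0 .
$$

Put $w_j=\max(u_j+\varepsilon_j,\,v)$. These functions are uniformly bounded and $w_j\ge v$. By (B1), $\limsup_j w_j=\max(u,v)=v$ q.e. Hence $w_j\to v$ q.e., and Lemma 1 gives $\mathrm{MA}(w_j)\to \mathrm{MA}(v)$.

Next we show that
$$
\mathrm{MA}(w_j)(K)\ge\mu(K\cap G_j)\qquad\text{for every }K\in\mathcal K_j. \tag{4}
$$
We may assume $\mu(K\cap G_j)>0$. By (2) there is then a point $y\in K\cap G_j$ with $u_j(y)\le t_K$. For every $x\in K$,
$$
v(x)\le\bar v_j(y)<u_j(y)+\varepsilon_j\le t_K+\varepsilon_j .
$$
Thus $u_j+\varepsilon_j>v$ on $K\cap\{u_j=t_K\}$. By (B3), $\mathrm{MA}(w_j)=\mathrm{MA}(u_j)$ on this set. Now (2) gives $\mathrm{MA}(w_j)(K)\ge\mu(K)$, which proves (4).

Let $f\ge0$ be continuous. By (4),
$$
\int f\,\mathrm{MA}(w_j)\ge\sum_{K\in\mathcal K_j}\big(\min_Kf\big)\,\mu(K\cap G_j).
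$$
The left side tends to $\int f\,\mathrm{MA}(v)$. The right side tends to $\int_Uf\,d\mu$, because $f$ is uniformly continuous, $c_j\to1$, and $\mu(U\setminus G_j)\to0$. This proves (3).

Finally, restrict (3) to $\{u>-k\}$ and let $k\to\infty$. By (1),
$$
\mathrm{MA}(u)\ge\mathbf 1_{\{u>-\infty\}}\,\mu=\mu .
$$
The left side has mass at most $1$ and the right side has mass $1$. Therefore $\mathrm{MA}(u)=\mu$ and $u\in\mathcal E(X,\omega)$. ∎

## 5. Complement: solutions of finite energy

This section is not needed for Theorem A. Property (2) also controls weighted energies, with no convexity or growth condition on the weight. Compare [GZ07, Theorem 4.1].

**Corollary 5.** *Let $\mu$ be a probability measure that does not charge pluripolar sets, and let $h:[0,\infty)\to[0,\infty)$ be continuous and nondecreasing. Suppose there are $0\le a<1$ and $b\ge0$ with*
$$
\int h(-\psi)\,d\mu\le a\int h(-\psi)\,\mathrm{MA}(\psi)+b
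$$
*for all bounded $\omega$-psh $\psi$ with $\sup_X\psi=0$. Then the solution $u$ of §4 satisfies $\int h(-u)\,\mathrm{MA}(u)\le b/(1-a)$.*

*Proof.* By (2),
$$
\int h(-u_j)\,\mathrm{MA}(u_j)=\frac1{c_j}\sum_{K\in\mathcal K_j}h(-t_K)\,\mu(K)\le\frac1{c_j}\int h(-u_j)\,d\mu .
$$
Hence $(1-a/c_j)\int h(-u_j)\,d\mu\le b$. Since $u_j\to u$ in $\mu$-measure, Fatou's lemma gives the result. ∎

For $p>0$ and $\varphi\in\mathcal E(X,\omega)$, put $e(\varphi)=\int|\varphi|^p\,\mathrm{MA}(\varphi)$. Let $\mathcal E^p$ be the set of $\varphi\in\mathcal E(X,\omega)$ with $e(\varphi)<\infty$.

**Theorem C** ([GZ07]). *Let $\omega$ be Kähler and let $\mu$ be a probability measure. Then $\mu=\mathrm{MA}(\varphi)$ for some $\varphi\in\mathcal E^p$ if and only if $\mathcal E^p\subset L^p(\mu)$.*

The reduction to Corollary 5 adapts the comparison, summation and rescaling arguments of [GZ07, §§1–2]. It uses two more standard facts. The $\omega$-psh functions with supremum $0$ are bounded in $L^p(\omega^n)$ [GZ17]. Every pluripolar set lies in $\{g=-\infty\}$ for some $\omega$-psh function $g$ [GZ05, Theorem 7.2].

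*Proof.* **Truncation and comparison.** Let $\varphi\le0$ be $\omega$-psh and write $\varphi^k=\max(\varphi,-k)$. If $\varphi\in\mathcal E(X,\omega)$, the probability measures $\mathrm{MA}(\varphi^k)$ and $\mathrm{MA}(\varphi)$ agree on $\{\varphi>-k\}$. Hence $\mathrm{MA}(\varphi^k)\to \mathrm{MA}(\varphi)$ in total variation, and $e(\varphi^k)=\int|\varphi^k|^p\,\mathrm{MA}(\varphi)$ increases to $e(\varphi)$. For arbitrary $\varphi\le0$ we have $\mathrm{MA}(\varphi^k)(\varphi\le-k)\le k^{-p}e(\varphi^k)$. Consequently
$$
\sup_ke(\varphi^k)<\infty\ \Longrightarrow\ \varphi\in\mathcal E^p. \tag{5}
$$

For bounded $\varphi,\psi$, applying (B3) to $\max(\psi,\varphi-\delta)$ gives
$$
\mathrm{MA}(\varphi)(\psi<\varphi-\delta)+\mathrm{MA}(\psi)(\psi>\varphi-\delta)\le1 .
$$
Letting $\delta\downarrow0$ yields the comparison principle $\mathrm{MA}(\varphi)(\psi<\varphi)\le \mathrm{MA}(\psi)(\psi<\varphi)$. It extends to $\mathcal E(X,\omega)$ by truncation and convergence in total variation. So for $\varphi,\psi\le0$ in $\mathcal E(X,\omega)$ and $s>0$,
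$$
\mathrm{MA}(\varphi)(\psi<\varphi-s)\le \mathrm{MA}(\psi)(\psi<-s). \tag{6}
$$

**Necessity.** Let $\varphi,\psi\le0$ belong to $\mathcal E^p$. By (6),
$$
\mathrm{MA}(\varphi)(\psi<-2s)\le \mathrm{MA}(\varphi)(\varphi<-s)+\mathrm{MA}(\psi)(\psi<-s).
$$
Integrating against $ps^{p-1}ds$ gives $\psi\in L^p(\mathrm{MA}(\varphi))$.

**Sufficiency.** Assume $\mathcal E^p\subset L^p(\mu)$. Let $S$ be the set of bounded $\omega$-psh functions with supremum $0$.

First, for each $A$, the integrals $\int|\psi|^pd\mu$ are bounded on $\{\psi\in S:e(\psi)\le A\}$. Otherwise choose $\psi_l$ in this set with $\int|\psi_l|^pd\mu\ge l\,8^{lp}$. Then $\psi=\sum_{l\ge1}8^{-l}\psi_l$ is $\omega$-psh and is not in $L^p(\mu)$. At a point where $\psi_l\ge\psi^k-2^ls$ for all $l$, we have $\psi^k\ge\psi\ge\psi^k/7-s/3$, and so $\psi^k\ge-s$. Therefore (6) gives
$$
\mathrm{MA}(\psi^k)(\psi^k<-s)\le\sum_{l\ge1}\mathrm{MA}(\psi_l)(\psi_l<-2^ls).
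$$
Integrating, $e(\psi^k)\le A\sum_l2^{-lp}$. By (5), $\psi\in\mathcal E^p$, a contradiction.

Now let $\psi\in S$ and $0<\varepsilon\le1$. Expanding $(\omega+\varepsilon\omega_\psi)^n$ gives
$$
\mathrm{MA}(\varepsilon\psi)\le\omega^n+2^n\varepsilon\,\mathrm{MA}(\psi/2).
$$
Since $\{\psi<-s\}=\{\psi<(\psi-s)/2\}$, the comparison principle gives $\int|\psi|^p\,\mathrm{MA}(\psi/2)\le e(\psi)$. Hence
$$
e(\varepsilon\psi)\le\int|\psi|^p\omega^n+2^n\varepsilon^{p+1}e(\psi).
$$
For $\varepsilon=(1+e(\psi))^{-1/(p+1)}$, the right side is bounded independently of $\psi$. Applying the previous paragraph to $\varepsilon\psi$, we find a constant $C'$ with
$$
\int|\psi|^pd\mu\le C'\,(1+e(\psi))^{p/(p+1)}\qquad\text{for all }\psi\in S. \tag{7}
$$

Take $\psi=\max(g,-k)$, where $g$ is $\omega$-psh with supremum $0$. Then (7) gives $k^p\mu(g=-\infty)\le C'(1+k^p)^{p/(p+1)}$. Letting $k\to\infty$ shows that $\mu$ does not charge pluripolar sets. Finally, the right side of (7) is at most $\frac12e(\psi)+b$ for some constant $b$. Corollary 5 with $h(s)=s^p$ gives a solution in $\mathcal E^p$. ∎
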